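\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\val}{\operatorname{val}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tot}{\operatorname{sum}}

\title[Embedding and factoring on free groups]{Embedding and factoring are undecidable for shifts of finite type on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embedding problem for a finitely generated group asks whether one given shift of finite type on the group embeds in another. The factor problem asks whether one maps onto another. We prove that both problems are undecidable on every nonabelian free group of finite rank, and more generally on every finitely generated acylindrically hyperbolic group. This remains true for topologically mixing shifts, with either the domain or the target fixed. On virtually free groups that are not virtually cyclic, where the domino problem is decidable, both problems are $\Sigma^0_1$-complete. The proof passes through the order on the talented monoid of a labelled graph.
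\end{abstract}

\maketitle

\section{Introduction}

Two basic ways to compare shifts of finite type are to embed one in the other and to map one onto the other. For mixing shifts of finite type on $\Z$ with different entropies, both relations are well understood. By Krieger's embedding theorem \cite{krieger} and Boyle's factor theorem \cite{boyle}, entropy and periodic points are the only obstructions. Extending these theorems to other groups is an active subject; see Bland \cite{bland} for amenable groups and Meyerovitch \cite{meyerovitch} for abelian groups.

Before looking for a criterion on a given group, one would like to know whether an effective criterion can exist. On $\Z^d$ with $d\geq 2$ it cannot. There, by Berger's theorem \cite{berger}, even the \emph{domino problem}, which asks whether a shift of finite type is empty, is undecidable. Jeandel and Vanier \cite{jv} determined the exact complexity of embedding and factoring on these groups, and the embedding problem with one shift held fixed is studied in \cite{chp}. Carrasco-Vargas \cite{cv} proved that a wide class of dynamical properties is undecidable on every group whose domino problem is undecidable.

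None of this applies to free groups. By a theorem of Muller and Schupp \cite{ms}, on a virtually free group one can decide whether a shift of finite type is empty, whether it is contained in another, and whether a \emph{given} local rule defines an embedding or a factor map. What this leaves open is whether one can decide that such a rule \emph{exists}. As far as we know, this had not been settled for any nonabelian free group, for either kind of map.

We settle both problems in the negative. Let $G$ be a nonabelian free group of finite rank, or any other finitely generated acylindrically hyperbolic group. Theorem~\ref{thm:main} provides a mixing shift of finite type $Z$ on $G$ for which each of the relations
\[X\hookrightarrow Z,\qquad Z\hookrightarrow X,\qquad Z\twoheadrightarrow X,\qquad X\twoheadrightarrow Z\]
is undecidable as $X$ ranges over the mixing shifts of finite type on $G$. In all our instances of the embedding problem there is an equivariant Borel injection, so periodic points never give an obstruction.

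The strategy comes from the proof by Cordeiro, Gillaspy, Gon\c{c}alves and Hazrat \cite{cggh} of Williams' conjecture for meteor graphs. They translate a question about shifts into one about the talented monoid of a graph. They use graph moves to put the connecting paths, called \emph{trails}, in a normal form, and they read the numbers of trails from the monoid. That method has since been applied to larger classes of graphs with disjoint cycles \cite{dhn,adn}, in each case to study conjugacy on $\Z$. We apply it to inequalities in the monoid, and we grade the monoid by a free group. An inequality between two systems of trails then yields an embedding and a factor map, and such inequalities can express the halting of a Turing machine. Two further steps are needed for the converse. We draw the paths of the graph as geodesics in a Cayley tree, which forces every nonconstant equivariant map to respect the grading. We then show that if such a map is injective or surjective, the words at which the two trail counts agree form a regular language.

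Our encoding of computations uses classical devices: the simulation of a Turing machine by Post's correspondence problem \cite{hu}, the infinite version of that problem \cite{ruohonen}, its translation into $3\times3$ matrices \cite{paterson}, and the passage from signed to positive matrices \cite{turakainen}. Similar combinations appear in \cite{dube,bc}. Tilings along paths in a Cayley graph are studied in \cite{ab} under the name of domino snakes.

Section~\ref{sec:back} fixes notation and states the results that we quote. Section~\ref{sec:trails} studies trail systems and proves a one-dimensional, label-preserving form of our result, Theorem~\ref{thm:codes}. Section~\ref{sec:lines} transfers it to groups.

\section{Background: Monoids, Shifts and Groups}\label{sec:back}

\subsection{Labelled graphs and their talented monoids}

We write $\N=\{0,1,2,\dots\}$. For a finite alphabet $\Sigma$, the set of finite words is $\Sigma^*$ and the set of nonempty finite words is $\Sigma^+$. In a commutative monoid, $x\leq y$ means that $y=x+z$ for some $z$.

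A \emph{labelled graph} over a finite alphabet $\Lambda$ is a finite directed graph $E=(E^0,E^1,s,r)$ with a map $\lambda\colon E^1\to\Lambda$. Labels extend to paths letter by letter. Let $F(\Lambda)$ be the free group on $\Lambda$. The following monoid comes from \cite{ahls}. When $|\Lambda|=1$ it is the talented monoid of \cite{hazli,cggh}.

\begin{definition}
The \emph{talented monoid} $T_E$ of a labelled graph $E$ is the commutative monoid with generators $v(g)$, for $v\in E^0$ and $g\in F(\Lambda)$, and with a relation
\begin{equation}\label{eq:rel}
v(g)=\sum_{e\in s^{-1}(v)}r(e)\big(g\lambda(e)\big)
\end{equation}
whenever $s^{-1}(v)\neq\emptyset$.
\end{definition}

In the free commutative monoid on these generators, we let a summand $v(g)$ \emph{flow} by replacing it with the right side of \eqref{eq:rel}. We write $x\to y$ if $y$ results from $x$ by finitely many such steps, possibly none. The monoid $T_E$ is the graph monoid of a row-finite graph with vertex set $E^0\times F(\Lambda)$, so the Confluence Lemma applies to it.

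\begin{lemma}[{\cite[Lemmas 4.2 and 4.3]{amp}}]\label{lem:conf}
Two nonzero elements $x,y$ of the free monoid are equal in $T_E$ exactly when $x\to z$ and $y\to z$ for some $z$. If $x_1+x_2\to z$, then $z=z_1+z_2$ with $x_1\to z_1$ and $x_2\to z_2$.
\end{lemma}

The \emph{edge shift} $X_E$ is the space of bi-infinite paths $\pi=(\pi_i)_{i\in\Z}$ in $E$. For labelled graphs $E$ and $F$ over $\Lambda$, a \emph{labelled code} is a continuous map $\psi\colon X_E\to X_F$ that commutes with the shift and satisfies $\lambda(\psi(\pi)_i)=\lambda(\pi_i)$ for all $\pi$ and $i$.

\subsection{Shifts of finite type on groups}

Let $G$ be a finitely generated group and $A$ a finite set. The group acts on $A^G$ by $(gz)(h)=z(g^{-1}h)$. A \emph{shift of finite type} (SFT) on $G$ is the set of configurations in $A^G$ that avoid all translates of finitely many finite patterns. An algorithm receives an SFT as the list of these patterns, with group elements written as words in the generators. An SFT is \emph{mixing} if, for all nonempty open subsets $U$ and $V$, we have $U\cap gV\neq\emptyset$ for all but finitely many $g\in G$.

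A \emph{morphism} of SFTs is a continuous equivariant map. It is an \emph{embedding} if it is injective and a \emph{factor map} if it is surjective. Every morphism $\Phi$ is given by a local rule: there is a finite \emph{window} $W\subseteq G$ such that $\Phi(z)(g)$ is determined by the restriction of $g^{-1}z$ to $W$ \cite[Chapter 1]{cc}. In particular, labelled codes are given by local rules.

The monadic second-order theory of the labelled Cayley graph of a finitely generated virtually free group is decidable \cite{ms}. A configuration is a finite partition of the group, so this has the following consequence.

\begin{theorem}[{\sc Muller--Schupp}]\label{thm:ms}
On a finitely generated virtually free group, it is decidable whether a given local rule defines an embedding between two given SFTs, and whether it defines a factor map.
\end{theorem}

\subsection{Malnormal free subgroups}

A subgroup $H\leq G$ is \emph{malnormal} if $H\cap gHg^{-1}=\{1\}$ for every $g\in G\setminus H$. We refer to \cite{osin} for acylindrically hyperbolic groups. The class contains every hyperbolic group that is not virtually cyclic, and hence every finitely generated virtually free group that is not virtually cyclic. We need only the following fact.

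\begin{theorem}[{\sc Dahmani--Guirardel--Osin}]\label{thm:dgo}
An acylindrically hyperbolic group $G$ has a finite normal subgroup $G_0$ such that $G/G_0$ contains a malnormal free subgroup of every finite rank.
\end{theorem}

Indeed, by \cite[Theorem 1.2]{osin} and \cite[Theorem 6.14]{dgo}, the group $G$ has a maximal finite normal subgroup $G_0$, and for each $n$ it has a hyperbolically embedded subgroup $J=F_n\times G_0$. By \cite[Proposition 4.33]{dgo}, the intersection $J\cap gJg^{-1}$ is finite when $g\notin J$. Since $J/G_0\cong F_n$ is torsion-free, it is malnormal in $G/G_0$.

\section{Trail systems}\label{sec:trails}

This section takes place in dimension one and leads to Theorem~\ref{thm:codes}. In Section~\ref{sec:order} we give a sufficient condition and a necessary condition for the existence of injective or surjective labelled codes. In Section~\ref{sec:machine} we construct examples that satisfy the first when a Turing machine halts and violate the second when it does not.

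\subsection{Trail systems and the order of the talented monoid}\label{sec:order}

Let $\Sigma$ be a finite alphabet, and let $M_c$, for $c\in\Sigma$, be $d\times d$ matrices with strictly positive integer entries. Put $\Lambda=\Sigma\sqcup\{\alpha,\beta\}$. The \emph{core} $K$ is the labelled graph over $\Lambda$ with vertices $v_1,\dots,v_d,o$ and with the following edges:
\begin{itemize}
\item $M_c(i,j)$ edges labelled $c$ from $v_i$ to $v_j$, for all $c,i,j$;
\item one edge labelled $\alpha$ from $v_i$ to $o$, for each $i$.
\end{itemize}
Thus $o$ is a sink of $K$. For a row vector $a$, put $\tot(a)=\sum_ja_j$ and $a\cdot v(w)=\sum_j a_jv_j(w)$. If $a\in\N^d$, then letting each summand flow once gives
\begin{equation}\label{eq:flow}
a\cdot v(w)\ \to\ \tot(a)\,o(w\alpha)+\sum_{c\in\Sigma}(aM_c)\cdot v(wc).
\end{equation}

\begin{definition}
A \emph{trail system} is a finite formal sum $x$ of generators $v_j(w)$ and $o(w\alpha)$ with $w\in\Sigma^+$, having at least one summand of the first kind. Its \emph{depth} is the largest $|w|$ that occurs.

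The labelled graph $E_x$ is obtained from $K$ as follows. Add two loops at $o$, labelled $\alpha$ and $\beta$. For each summand $v_j(w)$, add a path labelled $w$ from $o$ to $v_j$. For each summand $o(w\alpha)$, add a path labelled $w\alpha$ from $o$ to $o$. Summands are counted with multiplicity, and each added path, called a \emph{trail}, has its own new edges and interior vertices. We write $X_x$ for the edge shift of $E_x$.
\end{definition}

The graph $E_x$ is strongly connected. An edge has range $o$ exactly when its label is $\alpha$ or $\beta$, and only one edge is labelled $\beta$.

Let $n$ be at least the depth of $x$. The \emph{normal form} $x^{(n)}$ is obtained by letting summands $v_j(w)$ with $|w|<n$ flow until none is left. If $x\to y$, then $y$ is a trail system and $x^{(n)}=y^{(n)}$ for all large $n$.

\begin{lemma}\label{lem:slide}
If $x\to y$, then there is a bijective labelled code $X_x\to X_y$.
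\end{lemma}

\begin{proof}
It suffices to let one summand $v_j(w)$ flow. Let $\tau$ be its trail. The graph $E_y$ is obtained by removing $\tau$ and adding, for each edge $e$ with $s(e)=v_j$, a trail $\tau_e$ labelled $w\lambda(e)$ and ending at $r(e)$. In a bi-infinite path of $E_x$, every edge of $\tau$ belongs to a complete traversal of $\tau$, which is followed by one such edge $e$. Replace each block $\tau e$ by $\tau_e$. This rule is local and preserves labels, and the reverse replacement is its inverse.
\end{proof}

The next proposition turns inequalities in the monoid into maps of shifts.

\begin{proposition}\label{prop:bridge}
Let $x$ and $y$ be trail systems with $x\leq y$ in $T_K$.
\begin{enumerate}[label=(\arabic*)]
\item There is an injective labelled code $X_x\to X_y$.
\item If also $y\leq kx$ in $T_K$ for some $k\geq1$, then there is a surjective labelled code $X_y\to X_x$.
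\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conf} there are $z_1,z_2$ with $x\to z_1$ and $y\to z_1+z_2$. Hence $x^{(n)}\leq y^{(n)}$ coefficient by coefficient for all large $n$. So $E_{x^{(n)}}$ is a labelled subgraph of $E_{y^{(n)}}$, and (1) follows from Lemma~\ref{lem:slide}.

In case (2), the same argument gives $y^{(n)}\leq kx^{(n)}$ coefficient by coefficient for large $n$. Thus each trail of $E_{y^{(n)}}$ outside the subgraph has the same label and range as some trail inside it. Map the former onto the latter, edge by edge. This defines a label-preserving graph homomorphism $E_{y^{(n)}}\to E_{x^{(n)}}$ that is the identity on the subgraph. It induces a surjective labelled code, and Lemma~\ref{lem:slide} completes the proof.
\end{proof}

We turn to the obstruction. For $w\in\Sigma^+$, let $\mathcal P_x(w)$ be the set of paths from $o$ to $o$ in $E_x$ with label $w\alpha$, and put $t_x(w)=|\mathcal P_x(w)|$. Such a path is a trail followed by a possibly empty path in $K$. Therefore $t_x(w)$ is the coefficient of $o(w\alpha)$ in $x^{(n)}$ for all large $n$.

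\begin{proposition}\label{prop:regular}
If there is a labelled code $\psi\colon X_x\to X_y$ that is injective or surjective, then the language
\[\{w\in\Sigma^+\mid t_x(w)=t_y(w)\}\]
is regular.
\end{proposition}

\begin{proof}
Let $\ell$ be the loop labelled $\beta$. The points of $X_x$ with label $\cdots\beta\beta.w\alpha\beta\beta\cdots$ are exactly the points $\cdots\ell\ell.\pi\ell\ell\cdots$ with $\pi\in\mathcal P_x(w)$, and likewise for $y$. Since $\psi$ preserves labels, it induces maps
\[\psi_w\colon\mathcal P_x(w)\to\mathcal P_y(w).\]
These are all injective if $\psi$ is injective, and all surjective if $\psi$ is surjective. In either case, $t_x(w)=t_y(w)$ exactly when $\psi_w$ is bijective.

Regard a pair of paths of equal length as a word over $E_x^1\times E_y^1$, and let
\[\mathcal R=\{(\pi,\psi_w(\pi))\mid w\in\Sigma^+,\ \pi\in\mathcal P_x(w)\}.\]
This language is regular. Indeed, a finite automaton can check that the first component is a path from $o$ to $o$ with label in $\Sigma^+\alpha$. By remembering a bounded number of letters, it can also check each letter of the second component against the local rule of $\psi$, padding the first component with $\ell$ at both ends.

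Now $\psi_w$ fails to be surjective exactly when $w\alpha$ labels a path from $o$ to $o$ in $E_y$ that is not in the second projection of $\mathcal R$. It fails to be injective exactly when $w\alpha$ labels paths $\pi\neq\pi'$ and $\pi''$ with $(\pi,\pi'')\in\mathcal R$ and $(\pi',\pi'')\in\mathcal R$. Regular languages are closed under Boolean operations, under images and preimages by letter-to-letter maps, and under deletion of the last letter \cite[Chapter 3]{hu}. So both conditions define regular sets of words $w$.
\end{proof}

\subsection{The trail systems of a Turing machine}\label{sec:machine}

Fix a deterministic Turing machine $\mathcal M$ whose halting set is $\Sigma_1^0$-complete. We assume that its tape is infinite to the right, that every instruction moves the head, and that the head never moves left from the first cell. The machine halts when no instruction applies. Let $\Gamma$ be the tape alphabet, $\flat\in\Gamma$ the blank, $Q$ the set of states and $q_0$ the initial state.

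A configuration of $\mathcal M$ is written as a word, with the state placed just before the scanned cell. For an input $\omega$, put $C_0=q_0\omega\flat$. If an instruction applies to $C_i$, let $C_{i+1}$ be the result with one more $\flat$ appended. Thus $|C_i|=|C_0|+i$, and the state is never the last symbol of $C_i$.

Put $\Omega=\Gamma\sqcup Q\sqcup\{\#\}$ and let $0$ be a further symbol. From now on, $\Sigma$ is the following set of pairs $c=(\mu(c),\nu(c))$ of nonempty words:
\begin{itemize}
\item $(\gamma,\gamma)$ for $\gamma\in\Gamma$, and $(\#,\flat\#)$;
\item $(q\gamma,\gamma'q')$ for each instruction $(q,\gamma)\mapsto(q',\gamma',\text{right})$;
\item $(\gamma''q\gamma,q'\gamma''\gamma')$ for each instruction $(q,\gamma)\mapsto(q',\gamma',\text{left})$ and each $\gamma''\in\Gamma$;
\item the \emph{padding letters} $(\zeta,0)$ for $\zeta\in\Omega$.
\end{itemize}
Extend $\mu$ and $\nu$ to finite and infinite words by concatenation.

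We need two constants. Choose $s_1,\dots,s_9\in\Z^8$ spanning a simplex whose interior contains $[-1,1]^8$, and let $\rho$ be an integer bounding their $\ell^1$-norms. Choose an integer $B\geq\max(2\rho,|\Omega|+2)$, and identify $\Omega$ with a subset of $\{1,\dots,B-2\}$. For a finite or infinite word $f=f_1f_2\cdots$ over $\Omega\cup\{0\}$, put $\val(f)=\sum_if_iB^{-i}$. The digit $B-1$ is not used, so two words have the same value only if they agree up to trailing zeros.

Given the input $\omega$, put $u=C_0\#$. For a finite or infinite word $w$ over $\Sigma$, define
\[p(w)=\val\big(u\,\nu(w)\big)-\val\big(\mu(w)\big)\in[-1,1].\]

\begin{lemma}\label{lem:machine}
\begin{enumerate}[label=(\arabic*)]
\item If $\mathcal M$ halts on $\omega$, then there is $\theta>0$ such that $|p(w)|\geq\theta$ for all sufficiently long $w\in\Sigma^*$.
\item If $\mathcal M$ does not halt on $\omega$, then for every $m$ the language
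$\{w\in\Sigma^*\mid |w|\geq m,\ p(w)=0\}$
is not regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use words $w_i$ without padding letters such that
\begin{equation}\label{eq:history}
\mu(w_i)=C_0\#\cdots C_{i-1}\#,\qquad u\,\nu(w_i)=C_0\#\cdots C_i\#.
\end{equation}
For $i=0$ we take the empty word. A word $w'$ without padding letters and with $\mu(w')=C_i\#$ exists exactly when an instruction applies to $C_i$, because the state symbol must be covered by the pair of that instruction. In that case $\nu(w')=C_{i+1}\#$.

(1) Suppose that $p(\mathbf w)=0$ for some infinite word $\mathbf w$. Then $u\,\nu(\mathbf w)=\mu(\mathbf w)$. The right side contains no $0$, so $\mathbf w$ has no padding letter. Assume that $\mathbf w=w_i\mathbf w'$ with $w_i$ as in \eqref{eq:history}. Then $\mu(\mathbf w')$ begins with $C_i\#$. This $\#$ must come from the letter $(\#,\flat\#)$, so $\mathbf w'$ has a prefix $w'$ with $\mu(w')=C_i\#$. Hence $C_{i+1}$ is defined, and $w_{i+1}=w_iw'$ is a prefix of $\mathbf w$ satisfying \eqref{eq:history}. By induction, $\mathcal M$ never halts.

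So if $\mathcal M$ halts, $p$ has no zero on the compact space $\Sigma^{\N}$. If $w$ is a prefix of $\mathbf w$, then $|p(\mathbf w)-p(w)|\leq B^{-|w|}$. This shows that $p$ is continuous on $\Sigma^\N$, so that $|p|\geq2\theta$ there for some $\theta>0$. The same estimate then gives (1).

(2) In this case the words $w_i$ exist for all $i$, and $|w_i|\geq i$. Let $f_i$ be the word in padding letters with $\mu(f_i)=C_i\#$. By \eqref{eq:history}, $p(w_if_i)=0$. Suppose that a deterministic finite automaton recognizes the language. For large $i$ it accepts $w_if_i$ and repeats a state while reading $f_i$. It therefore accepts $w_if$ for some shorter word $f$ in padding letters. But $\mu(w_if)$ has fewer nonzero digits than $u\,\nu(w_if)$, so $p(w_if)\neq0$. This is a contradiction.
\end{proof}

Next we express $p^2$ through positive matrices that do not depend on the input.

\begin{lemma}\label{lem:matrices}
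There are positive integers $C$ and $D$, strictly positive integer $9\times9$ matrices $M_c$ for $c\in\Sigma$, and vectors $a(w)\in\Q^9$ for $w\in\Sigma^*$, all independent of $\omega$, with the following property. From $\omega$ one can compute an integer $m\geq1$ and vectors $\delta(w)\in\Q^9$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $a(wc)=a(w)M_c$ and $\delta(wc)=\delta(w)M_c$;
\item $\tot(a(w))=CD^{|w|}$ and $\tot(\delta(w))=p(w)^2D^{|w|}$;
\item $a(w)$ is integral for $|w|\geq1$, and $\delta(w)$ is integral for $|w|\geq m$;
\item $a(w)$ and $a(w)\pm\delta(w)$ are strictly positive;
\item if $\mathcal M$ halts on $\omega$, then $\delta(w)$ is strictly positive for all sufficiently long $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi(w)=\big(p(w),B^{-|u\nu(w)|},B^{-|\mu(w)|}\big)$. Then $\xi(wc)=\xi(w)U_c$, where
\[U_c=\begin{pmatrix}1&0&0\\ \val(\nu(c))&B^{-|\nu(c)|}&0\\ -\val(\mu(c))&0&B^{-|\mu(c)|}\end{pmatrix}.\]
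Let $\eta(w)=\xi(w)\otimes\xi(w)\in\Q^9$ and $N_c=U_c\otimes U_c$. Then $\eta(wc)=\eta(w)N_c$, and
\begin{equation}\label{eq:eta}
\eta(w)_1=p(w)^2\leq1,\qquad |\eta(w)_i|\leq B^{-|w|}\quad(i\geq2).
\end{equation}
The first row of $N_c$ is $e_1=(1,0,\dots,0)$. The entries in its first column have absolute value at most $1$, and all other entries have absolute value at most $1/B$.

Let $P$ be the matrix with rows $k_j=(1,s_j/2\rho)$ for $1\leq j\leq9$. It is invertible because the $s_j$ are affinely independent. For every row vector $\eta$ we have $\tot(\eta P^{-1})=\eta_1$, and the choice of the simplex gives
\begin{equation}\label{eq:cone}
\eta_1>0\ \text{ and }\ \max_{i\geq2}|\eta_i|\leq\frac{\eta_1}{2\rho}\quad\Longrightarrow\quad \eta P^{-1}\text{ is strictly positive}.
\end{equation}
The first coordinate of $k_jN_c$ is at least $1/2$. The others have absolute value at most $1/(2B)\leq1/(4\rho)$. By \eqref{eq:cone}, the rational matrix $PN_cP^{-1}$ is strictly positive.

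Choose an integer $D_0>0$ with $D_0P^{-1}$ integral. Then choose $D$ so that all the matrices $M_c=D\,PN_cP^{-1}$ have integer entries divisible by $BD_0$. Put $C=2\rho+1$, $m=2|u|$, and
\[a(w)=CD^{|w|}e_1P^{-1},\qquad\delta(w)=D^{|w|}\eta(w)P^{-1}.\]
Statement (1) follows from $e_1N_c=e_1$ and $\eta(wc)=\eta(w)N_c$, and (2) follows from $\tot(\eta P^{-1})=\eta_1$. At the empty word, the vectors $D_0a$ and $B^mD_0\delta$ are integral, so (3) follows from (1). By \eqref{eq:eta}, the vectors $Ce_1$ and $Ce_1\pm\eta(w)$ satisfy the hypothesis of \eqref{eq:cone}, which gives (4). Finally, if $\mathcal M$ halts on $\omega$, then \eqref{eq:eta} and Lemma~\ref{lem:machine}(1) show that $\eta(w)$ itself satisfies that hypothesis for long $w$. This gives (5).
\end{proof}

For the rest of the paper, $K$ is the core of these matrices $M_c$. Define trail systems
\begin{align*}
x&=\sum_{c\in\Sigma}a(c)\cdot v(c),\\
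x_\omega^{\pm}&=\sum_{1\leq|w|<m}CD^{|w|}\,o(w\alpha)+\sum_{|w|=m}\big(a(w)\pm\delta(w)\big)\cdot v(w).
\end{align*}
All the coefficients are positive integers by Lemma~\ref{lem:matrices}. The system $x$ is fixed, and $x^\pm_\omega$ can be computed from $\omega$.

\begin{theorem}\label{thm:codes}
Let $(y,y')$ be either of the pairs $(x_\omega^-,x)$ and $(x,x_\omega^+)$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\mathcal M$ halts on $\omega$.
\item $y\leq y'$ in $T_K$.
\item There is an injective labelled code $X_y\to X_{y'}$.
\item There is a surjective labelled code $X_{y'}\to X_y$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:flow} and Lemma~\ref{lem:matrices}, for $n\geq m$ we have, coefficient by coefficient,
\begin{equation}\label{eq:diff}
(x_\omega^\pm)^{(n)}=x^{(n)}\pm\Big(\sum_{m\leq|w|<n}p(w)^2D^{|w|}\,o(w\alpha)+\sum_{|w|=n}\delta(w)\cdot v(w)\Big).
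\end{equation}
In particular,
\begin{equation}\label{eq:count}
t_{y'}(w)-t_y(w)=\begin{cases}0&\text{if }|w|<m,\\ p(w)^2D^{|w|}&\text{if }|w|\geq m.\end{cases}
\end{equation}

(1)$\Rightarrow$(2). For large $n$, the bracket in \eqref{eq:diff} has nonnegative coefficients by Lemma~\ref{lem:matrices}(5).

(2)$\Rightarrow$(3) and (4). The same generators occur in $y^{(m)}$ and in $(y')^{(m)}$, so $y'\leq ky$ for some $k$. Now apply Proposition~\ref{prop:bridge}.

(3) or (4)$\Rightarrow$(1). By Proposition~\ref{prop:regular} and \eqref{eq:count}, the words $w$ with $|w|\geq m$ and $p(w)=0$ form a regular language. By Lemma~\ref{lem:machine}(2), the machine halts.
\end{proof}

Thus the order of the fixed monoid $T_K$ is undecidable. The next lemma shows that continuity is the only obstacle in (3).

\begin{lemma}\label{lem:borel}
For every $\omega$ and either pair $(y,y')$ above, there is a Borel injection $X_y\to X_{y'}$ that commutes with the shift and preserves labels.
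\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slide} we may replace $x$ by $x^{(m)}$. Cut a path in $X_y$ at its visits to $o$. The positions of the cuts are determined by the label, so it suffices to map the pieces injectively, preserving labels.

Loops at $o$ are left unchanged. So are pieces that are infinite to the left, which lie in $K$. By \eqref{eq:count} we can fix injections $\mathcal P_y(w)\to\mathcal P_{y'}(w)$, and we apply them to the other finite pieces.

There remain the pieces that start at $o$ and never return. Their labels lie in $\Sigma^\N$. Encode such a piece as a binary sequence, using words of a fixed length for the edges. In $E_{y'}$, fix a trail ending at $v_1$ for each label in $\Sigma^m$, and fix two loops at $v_1$ for each label in $\Sigma$. These loops exist because $M_c(1,1)\geq B$. Map the piece to the path with the same label that follows the fixed trail and then chooses between the two loops according to the successive bits.

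Each rule is injective, and the resulting map is Borel.
\end{proof}

\section{The dynamics of line shifts}\label{sec:lines}

A morphism of edge shifts has no reason to preserve labels. We now store the label of a path in the shape of a geodesic, which a morphism cannot alter.

Until Theorem~\ref{thm:main}, let $\Lambda$ be a finite alphabet with $|\Lambda|\geq2$, and let $G$ be a finitely generated group containing $H=F(\Lambda)$ as a malnormal subgroup. Let $\mathcal T$ be the graph with vertex set $G$ and an edge labelled $c$ from $g$ to $gc$, for all $g\in G$ and $c\in\Lambda$. It is a forest. Its components are the cosets $gH$, and each is a copy of the Cayley tree of $H$. Distance and adjacency refer to the underlying undirected forest.

\begin{definition}
Let $E$ be a strongly connected labelled graph over $\Lambda$ with at least one edge. A \emph{line} is a sequence $(g_i)_{i\in\Z}$ in $G$, together with a path $\pi\in X_E$, such that $g_{i+1}=g_i\lambda(\pi_i)$ for all $i$. We draw the line by writing the symbol $\pi_i$ at $g_i$.

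The \emph{line shift} $S(E)\subseteq(E^1\sqcup\{\square\})^G$ consists of the configurations obtained by drawing any family of pairwise disjoint and nonadjacent lines and writing $\square$ elsewhere. The \emph{support} of $z\in S(E)$ is $\supp z=\{g\mid z(g)\neq\square\}$. For $\pi\in X_E$, we let $z_\pi$ be the configuration with a single line, whose path is $\pi$ and which has $g_0=1$.
\end{definition}

Words in $\Lambda$ are reduced in $H$, so every line is a bi-infinite geodesic of $\mathcal T$. It follows that the map $\pi\mapsto z_\pi$ is continuous.

A configuration $z$ belongs to $S(E)$ exactly when the following holds whenever $z(g)=e\in E^1$. Precisely two neighbours of $g$ lie in the support. One is $g\lambda(e)$, and it carries an edge with source $r(e)$. The other is $gc^{-1}$ for some $c\in\Lambda$, and it carries an edge labelled $c$. Hence $S(E)$ is an SFT, and its forbidden patterns can be computed from $E$.

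Every vertex has at least four neighbours, so the configuration with empty support is the only fixed point of $S(E)$. Lines may be erased freely, so the configurations with finitely many lines are dense.

\begin{proposition}\label{prop:mixing}
If some vertex $o$ of $E$ carries two loops with different labels, then $S(E)$ is mixing.
\end{proposition}

\begin{proof}
Let $H_n$ be the ball of radius $n$ in $H$, and put $N=n+|E^0|+2$. We first claim that, given $z\in S(E)$ and $f\in H$ with $|f|=N$, there is $z^f\in S(E)$ that agrees with $z$ on $H_n$ and whose lines all meet $H_n$ and avoid $f$.

Erase the lines of $z$ that miss $H_n$. Each remaining line leaves $H_n$ along two rays, and distinct rays lie in distinct components of $H\setminus H_n$. We may reroute a ray beyond its first vertex by continuing the path of $E$ in any way, forwards or backwards as appropriate. The new ray stays in the same component, so the result is still in $S(E)$. At most one ray lies in the component of $f$. Connect it to $o$ by a path of length less than $|E^0|$, and then repeat one of the two loops forever. The two choices separate before reaching distance $N$, so one of them avoids $f$. This proves the claim.

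Now let $z,z'\in S(E)$, and let $h\in H$ satisfy $|h|>2N$. Let $f$ and $f'$ be the prefixes of length $N$ of $h$ and $h^{-1}$. The support of $z^f$ lies in the component of $H\setminus\{f\}$ containing $1$. The support of $h(z')^{f'}$ lies in the component of $H\setminus\{hf'\}$ containing $h$. These components are disjoint and nonadjacent. Superposing the two configurations gives a point of $S(E)$, supported in $H$, that agrees with $z$ on $H_n$ and with $hz'$ on $hH_n$.

Finally, every finite subset of $G$ lies in a set $A=g_1H_n\cup\dots\cup g_kH_n$ with the cosets $g_iH$ distinct. For all but finitely many $g\in G$, each element $g_i^{-1}gg_j$ that lies in $H$ has length greater than $2N$. Different cosets can be filled independently. So for such $g$, the previous paragraph gives a configuration that agrees with $z$ on $A$ and with $gz'$ on $gA$.
\end{proof}

Malnormality enters only through the next lemma.

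\begin{lemma}\label{lem:rays}
Let $L$ be a bi-infinite geodesic and $R$ a geodesic ray in $\mathcal T$, and let $W\subseteq G$ be finite. If $R\cap LW$ is infinite, then all but finitely many vertices of $R$ lie on $L$.
\end{lemma}

\begin{proof}
There is $f\in W$ with $gf\in R$ for infinitely many $g\in L$. If $g\neq g'$ are two such elements, then both $g^{-1}g'$ and $f^{-1}g^{-1}g'f$ lie in $H$. By malnormality, $f\in H$. Thus $R$ and $L$ lie in the same tree, and infinitely many vertices of $R$ are within distance $|f|$ of $L$. In a tree, the distance to $L$ along a ray is either eventually zero or tends to infinity.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every nonconstant morphism $\Phi\colon S(E)\to S(F)$ satisfies $\supp\Phi(z)=\supp z$ for all $z\in S(E)$.
\end{proposition}

\begin{proof}
Let $W=W^{-1}$ be a window for $\Phi$ containing $1$. Since $\Phi$ maps the fixed point to the fixed point, we have $\supp\Phi(z)\subseteq(\supp z)W$.

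First let $z=z_\pi$, with support $L$. Any line of $\Phi(z)$ lies in $LW$. By Lemma~\ref{lem:rays}, both of its ends eventually lie on $L$, so it coincides with $L$ as a geodesic. Thus $\supp\Phi(z_\pi)$ is either $L$ or empty. It follows that the clopen set
\[\mathcal U=\{\pi\in X_E\mid\Phi(z_\pi)(1)\neq\square\}\]
is shift-invariant. As $E$ is strongly connected, $X_E$ has a dense orbit. Hence $\mathcal U=\emptyset$ or $\mathcal U=X_E$.

Now let $z$ have finitely many lines $L_1,\dots,L_k$. For $i\neq j$, the set $L_i\cap L_jW^2$ is finite by Lemma~\ref{lem:rays}. So for all but finitely many $g$, the set $gW$ meets at most one of the lines. For these $g$, the symbol $\Phi(z)(g)$ can be computed from a configuration with at most one line.

If $\mathcal U=\emptyset$, it follows that $\supp\Phi(z)$ is finite, and hence empty. By density $\Phi$ is then constant, contrary to assumption.

So $\mathcal U=X_E$, and $\supp\Phi(z)$ differs from $\supp z$ in a finite set. In the subgraphs of $\mathcal T$ induced by these two supports, every vertex has degree two. The symmetric difference of their edge sets is therefore a finite subgraph of a forest in which all degrees are even. Such a subgraph has no edges, so the two supports are equal. By density and continuity, the same holds for every $z\in S(E)$.
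\end{proof}

\begin{corollary}\label{cor:transfer}
There is an embedding $S(E)\to S(F)$ if and only if there is an injective labelled code $X_E\to X_F$. There is a factor map $S(E)\to S(F)$ if and only if there is a surjective labelled code $X_E\to X_F$.
\end{corollary}

\begin{proof}
Let $\psi\colon X_E\to X_F$ commute with the shift and preserve labels. Applying $\psi$ to the path of each line leaves the underlying geodesics unchanged, and so defines an equivariant map $S(\psi)\colon S(E)\to S(F)$. This map is continuous, Borel, injective or surjective whenever $\psi$ is.

Conversely, let $\Phi\colon S(E)\to S(F)$ be an embedding or a factor map. It is not constant, so it preserves supports by Proposition~\ref{prop:rigid}. The support of $z_\pi$ determines the label of $\pi$. Hence $\Phi(z_\pi)=z_{\psi(\pi)}$ for a unique path $\psi(\pi)\in X_F$, which has the same label as $\pi$. The map $\psi$ commutes with the shift because $\Phi$ is equivariant. It is continuous because $\psi(\pi)_0=\Phi(z_\pi)(1)$.

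If $\Phi$ is injective, then so is $\psi$. If $\Phi$ is surjective and $\pi'\in X_F$, then any preimage of $z_{\pi'}$ has the same support as $z_{\pi'}$. It is therefore of the form $z_\pi$, and $\psi(\pi)=\pi'$.
\end{proof}

We can now prove the main theorem. Recall that $\mathcal M$ is a fixed Turing machine with a $\Sigma^0_1$-complete halting set.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated acylindrically hyperbolic group, for example a free group of finite rank at least two. There is a mixing SFT $Z$ on $G$, and an algorithm that computes mixing SFTs $Z^-_\omega$ and $Z^+_\omega$ on $G$ from a word $\omega$, such that the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\mathcal M$ halts on $\omega$.
\item $Z^-_\omega$ embeds in $Z$.
\item $Z$ embeds in $Z^+_\omega$.
\item $Z$ factors onto $Z^-_\omega$.
\item $Z^+_\omega$ factors onto $Z$.
\end{enumerate}
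In particular, the embedding problem and the factor problem for mixing SFTs on $G$ are undecidable, even when the domain or the target is fixed to be $Z$. Moreover, for every $\omega$ there are equivariant Borel injections $Z_\omega^-\to Z\to Z_\omega^+$.
\end{theorem}

\begin{proof}
Let $G_0$ be as in Theorem~\ref{thm:dgo}. An SFT on $G/G_0$ can be viewed, effectively, as an SFT on $G$ whose configurations are constant on the cosets of $G_0$. This does not change the equivariant maps, and it preserves mixing because $G_0$ is finite. So we may assume that $G_0$ is trivial.

Let $\Lambda=\Sigma\sqcup\{\alpha,\beta\}$, with $\Sigma$ as in Section~\ref{sec:machine}. This alphabet does not depend on $\omega$. Fix a malnormal copy of $F(\Lambda)$ in $G$, and fix words in the generators of $G$ that represent its basis. Put
\[Z=S(E_x),\qquad Z^\pm_\omega=S(E_{x^\pm_\omega}).\]
The forbidden patterns of $Z^\pm_\omega$ can be computed from $\omega$, and all three SFTs are mixing by Proposition~\ref{prop:mixing}.

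By Corollary~\ref{cor:transfer}, each of (2)--(5) is equivalent to the existence of the corresponding labelled code. By Theorem~\ref{thm:codes}, each is therefore equivalent to (1). The Borel injections are the maps $S(\psi)$, with $\psi$ given by Lemma~\ref{lem:borel}.
\end{proof}

For virtually free groups we obtain the exact complexity. The \emph{radius} of a morphism is the smallest radius of a ball of $G$ that is a window for it.

\begin{corollary}\label{cor:vfree}
Let $G$ be a finitely generated virtually free group that is not virtually cyclic. The embedding problem and the factor problem for SFTs on $G$ are $\Sigma^0_1$-complete. No computable function of two SFTs bounds the smallest radius of an embedding between them whenever one exists, and the same is true for factor maps.
\end{corollary}

\begin{proof}
Hardness follows from Theorem~\ref{thm:main}. By Theorem~\ref{thm:ms} we can test the local rules one after another, so both problems are in $\Sigma^0_1$. A computable bound on the radius would leave only finitely many rules to test, and would make the problem decidable.
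\end{proof}

The method has two limits. It compares shifts with different trail counts, so it does not determine whether conjugacy of SFTs on a free group is decidable. It also relies on Proposition~\ref{prop:rigid}, so it does not cover embeddings into a full shift.

\begin{thebibliography}{99}

\bibitem{adn} P. Ara, T. Q. Do and T. G. Nam, \emph{Dynamics on graphs with disjoint cycles and applications}, arXiv:2608.00587.

\bibitem{ahls} P. Ara, R. Hazrat, H. Li and A. Sims, \emph{Graded Steinberg algebras and their representations}, Algebra Number Theory 12 (2018), 131--172.

\bibitem{amp} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007), 157--178.

\bibitem{ab} N. Aubrun and N. Bitar, \emph{Domino snake problems on groups}, in: Fundamentals of Computation Theory (FCT 2023), Springer, 2023.

\bibitem{berger} R. Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. 66 (1966).

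\bibitem{bland} R. Bland, \emph{An embedding theorem for subshifts over amenable groups with the comparison property}, arXiv:2211.00215.

\bibitem{bc} V. D. Blondel and V. Canterini, \emph{Undecidable problems for probabilistic automata of fixed dimension}, Theory Comput. Syst. 36 (2003), 231--245.

\bibitem{boyle} M. Boyle, \emph{Lower entropy factors of sofic systems}, Ergodic Theory Dynam. Systems 3 (1983), 541--557.

\bibitem{cv} N. Carrasco-Vargas, \emph{On a Rice theorem for dynamical properties of SFTs on groups}, arXiv:2401.10347.

\bibitem{chp} N. Carrasco-Vargas, B. Hellouin de Menibus and R. Pallen, \emph{Parametrized complexity of relations between multidimensional subshifts}, arXiv:2509.24343.

\bibitem{cc} T. Ceccherini-Silberstein and M. Coornaert, \emph{Cellular Automata and Groups}, Springer, 2010.

\bibitem{cggh} L. G. Cordeiro, E. Gillaspy, D. Gon\c{c}alves and R. Hazrat, \emph{Williams' conjecture holds for meteor graphs}, arXiv:2304.05862.

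\bibitem{dgo} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem{dhn} T. Q. Do, R. Hazrat and T. G. Nam, \emph{Williams' conjecture holds for graphs of Gelfand--Kirillov dimension three}, arXiv:2504.11342.

\bibitem{dube} S. Dube, \emph{Undecidable problems in fractal geometry}, Complex Systems 7 (1993), 423--444.

\bibitem{hazli} R. Hazrat and H. Li, \emph{The talented monoid of a Leavitt path algebra}, J. Algebra 547 (2020), 430--455.

\bibitem{hu} J. E. Hopcroft and J. D. Ullman, \emph{Introduction to Automata Theory, Languages, and Computation}, Addison-Wesley, 1979.

\bibitem{jv} E. Jeandel and P. Vanier, \emph{Hardness of conjugacy, embedding and factorization of multidimensional subshifts of finite type}, in: STACS 2013, LIPIcs 20, 490--501.

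\bibitem{krieger} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982), 195--202.

\bibitem{meyerovitch} T. Meyerovitch, \emph{An embedding theorem for multidimensional subshifts}, arXiv:2312.05650.

\bibitem{ms} D. E. Muller and P. E. Schupp, \emph{The theory of ends, pushdown automata, and second-order logic}, Theoret. Comput. Sci. 37 (1985), 51--75.

\bibitem{osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{paterson} M. S. Paterson, \emph{Unsolvability in $3\times3$ matrices}, Stud. Appl. Math. 49 (1970), 105--107.

\bibitem{ruohonen} K. Ruohonen, \emph{Reversible machines and Post's correspondence problem for biprefix morphisms}, Elektron. Informationsverarb. Kybernet. 21 (1985), 579--595.

\bibitem{turakainen} P. Turakainen, \emph{Generalized automata and stochastic languages}, Proc. Amer. Math. Soc. 21 (1969), 303--309.

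\end{thebibliography}

\end{document}
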